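\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\II}{\mathbb I_0}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathbf U}
\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tUiD}{{}^{\mathrm{Dr}}\widetilde{\mathbf U}^\imath}
\newcommand{\TT}{\mathbf T}
\newcommand{\br}{\mathbf r}
\newcommand{\bB}{\mathbf B}
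\newcommand{\bTH}{\boldsymbol\Theta}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\tk}{\widetilde k}
\newcommand{\sk}{\mathsf k}
\newcommand{\vs}{\varsigma}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Drinfeld presentation of affine $\imath$quantum groups]{A short proof of the Drinfeld presentation of quasi-split affine $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Drinfeld type presentation, due to Lu, Wang and Zhang, of the universal $\imath$quantum groups of quasi-split affine types $A_{2r-1}$, $D_r$ and $E_6$. Using the relative braid group action, we show that a homogeneous element vanishes as soon as its image in the quantum loop algebra has only terms of positive height. This reduces the current relations to one computation with the first two terms of the real root vectors. Neither affine rank one theory nor any Hopf structure is needed, and the same argument covers the split ADE types.
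\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Drinfeld's current presentation of an affine quantum group \cite{Dr88} was derived from the Serre presentation by Beck and Damiani \cite{Be94,Da12,Da15}, by means of the braid group action. The $\imath$quantum groups of Letzter and Kolb \cite{Let02,Ko14} have universal versions $\tUi$ \cite{LW22a}, which carry a relative braid group action \cite{LW22b,WZ23,Z23}, and in quasi-split affine type they too have current presentations. Building on the work of Baseilhac and Kolb on the $q$-Onsager algebra \cite{BK20}, Lu and Wang found such a presentation in split ADE type \cite{LW21}. Lu, Wang and Zhang \cite{LWZ24} obtained it for the types $A_{2r-1}$, $D_r$, $E_6$ with a nontrivial involution fixing the affine node. Other types are treated in \cite{Z22,LPWZ25}.

The proof in \cite{LWZ24} follows Beck. It embeds two kinds of affine rank one algebras in $\tUi$, matches the braid group actions through their actions on modules, imports the rank one relations, and checks the other relations for each local configuration of nodes. A unified derivation was given recently by Lu and Pan \cite{LP26}. It rests on the theory of iHopf algebras, which realizes $\tUi$ as a Borel subalgebra with a product deformed by the coproduct and a Hopf pairing, and on identifying the root vectors of the two algebras under this realization.

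\subsection{}
Our aim is to prove the main theorem of \cite{LWZ24} (Theorem~\ref{thm:main} below) without either apparatus. We use the Drinfeld presentation of the quantum loop algebra $\U$, the basic structure of $\tUi$, and the intertwining relation by which the relative braid group symmetries are defined.

Grade $\U$ by height, giving height $1$ to the finite simple roots and height $0$ to $\delta$. There is a natural homomorphism $\iota\colon\tUi\to\U$, and the key point is the following criterion (Proposition~\ref{prop:vanish}):
\begin{center}
\emph{a homogeneous $u\in\tUi$ is zero if all terms of $\iota(u)$ have positive height.}
\end{center}
Indeed, a large translation would move every term of such an element into positive loop degree, and no nonzero homogeneous element of $\tUi$ lies there.

The real root vectors $B_{i,k}$ have terms of heights $-1,1,3,\dots$. By the criterion, only the first two matter for a quadratic relation, and these two are easy to find (Proposition~\ref{prop:two}). A single computation then yields all the quadratic relations, including those of rank one, together with the leading terms of the imaginary root vectors $H_{i,m}$. The relations involving $H_{i,m}$, and the injectivity in the theorem, are read off from leading terms. The Serre relations follow formally.

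\subsection{}
Several ingredients come from earlier work. The products of rank one quasi $K$-matrices in Lemma~\ref{lem:conj} are those of Dobson and Kolb \cite{DK19}. They enter a weight argument for the rank one embeddings in \cite[Appendix~A]{LWZ24}, which is the closest precursor of our criterion. The currents in Proposition~\ref{prop:two} appear, up to conventions, in \cite[Theorem~D]{LP26} and in the work of Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26}, where they are shown to satisfy the current relations. The latter authors expect these currents to be conjugate to the usual coideal subalgebra, and Proposition~\ref{prop:two} is a first order statement of this kind. Formulas for the leading terms of the imaginary root vectors are due to Prze\'zdziecki \cite{P25}, Li and Prze\'zdziecki \cite{LiP26}, and Lu and Pan \cite[Theorem~B]{LP26}. None of these results is assumed here. Our derivation of the Serre relations is a compressed form of the argument in \cite{LW21,Z22}, and the proof of bijectivity adapts ideas from \cite{Da12,LW21,LWZ24}.

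\subsection{}
Section~\ref{sec:prelim} fixes conventions and states the results that we quote. The vanishing criterion and the expansion of the real root vectors are established in Section~\ref{sec:leading}. In Section~\ref{sec:main} we state the presentation and deduce it from the validity of its relations, which are checked in Section~\ref{sec:verify}.

\section{Quantum loop algebras, $\imath$quantum groups and braid group actions}
\label{sec:prelim}

All algebras are over $\Q(v)$. We write $[n]=\frac{v^n-v^{-n}}{v-v^{-1}}$ and $[a,b]_c=ab-cba$. The symbol $\Sym$ denotes the sum of an expression and the one obtained from it by exchanging $k_1$ and $k_2$.

\subsection{Affine Weyl groups}
Let $(c_{ij})_{i,j\in\I}$ be an affine Cartan matrix of type ADE, with $\I=\{0\}\cup\II$ and form $(\alpha_i,\alpha_j)=c_{ij}$ on $\Z\I=\bigoplus_i\Z\alpha_i$. The finite root system on $\II$ has positive roots $\mathcal R_0^+$, highest root $\theta$, weight lattice $P$, fundamental weights $\omega_i$ and Weyl group $W_0$. Put $\delta=\alpha_0+\theta$. If $\beta=\sum_{i\in\II}n_i\alpha_i$, we say that $\beta+d\delta$ has \emph{height} $\sum_i n_i$ and \emph{loop degree} $d$. The extended affine Weyl group $W_0\ltimes P$ contains the translations
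\[
t_\lambda(\beta+d\delta)=\beta+\big(d-(\lambda,\beta)\big)\delta\qquad(\lambda\in P).
\]

Fix a diagram involution $\tau$ with $\tau0=0$ and $c_{i,\tau i}\in\{0,2\}$ for all $i$. Either $\tau=\mathrm{Id}$, or we are in one of the three cases $A_{2r-1}$ $(r\ge2)$, $D_r$ $(r\ge4)$, $E_6$ of \cite{LWZ24}. Fix also $o\colon\II\to\{\pm1\}$ with $o(i)=-o(j)$ whenever $c_{ij}<0$. Since $\tau$ fixes some node of $\II$, we have $o(\tau i)=o(i)$. Set
\[
\br_i=s_i,\ \ \varpi_i=\omega_i\quad\text{if }\tau i=i;\qquad
\br_i=s_is_{\tau i},\ \ \varpi_i=\omega_i+\omega_{\tau i}\quad\text{if }\tau i\ne i.
\]
An element $w\in W_0\ltimes P$ commuting with $\tau$ has a \emph{reduced expression} $w=\pi\br_{i_1}\cdots\br_{i_n}$, where $\pi$ is a diagram automorphism commuting with $\tau$ and $\ell(w)=\sum_a\ell(\br_{i_a})$; see \cite{Lus03}.

\subsection{Quantum loop algebras}
Let $\U$ be the affine quantum group with generators $E_i,F_i,K_i^{\pm1}$ $(i\in\I)$, modulo the relation $K_\delta=1$. It is graded by weights in $\Z\I$, and $\U=\U^-\otimes\Q(v)[K_i^{\pm1}\mid i\in\II]\otimes\U^+$. Let $T_i$ be the automorphism $T''_{i,1}$ of \cite{Lus93}; thus $T_i(F_i)=-K_i^{-1}E_i$, and $T_i(F_j)=[F_j,F_i]_v$ if $c_{ij}=-1$. These define $T_w$ for $w\in W_0\ltimes P$, and we abbreviate $T_\lambda=T_{t_\lambda}$ for dominant $\lambda$. For $i\in\II$ and $k\in\Z$ put
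\[
e_{i,k}=o(i)^kT_{\omega_i}^{-k}(E_i),\qquad f_{i,k}=o(i)^kT_{\omega_i}^{-k}(F_i).
\]
These are Drinfeld's $x^+_{i,k}$ and $x^-_{i,-k}$, of weights $\pm(\alpha_i+k\delta)$. Let $e_i(z)=\sum_ke_{i,k}z^k$, $f_i(z)=\sum_kf_{i,k}z^k$ and $\Delta_1(z)=\sum_{k\in\Z}z^k$. Throughout, given $i,j\in\II$, we write
\begin{equation}\label{eq:pq}
(p,q)=\begin{cases}(w-v^{c_{ij}}z,\ v^{c_{ij}}w-z)&\text{if }c_{ij}\ne0,\\(1,1)&\text{if }c_{ij}=0.\end{cases}
\end{equation}

\begin{theorem}[{\cite{Be94,Da15}, \cite[Theorem 3.2]{H05}}]\label{thm:Beck}
There are elements $h_{i,m}\in\U$ of weight $m\delta$, for $i\in\II$ and $m\ne0$, commuting with each other and with the $K_j$, such that the following statements hold with
\[
\psi_i(z)=K_i\exp\Big((v-v^{-1})\sum_{m>0}h_{i,m}z^m\Big),\quad
\varphi_i(z)=K_i^{-1}\exp\Big((v^{-1}-v)\sum_{m>0}h_{i,-m}z^m\Big).
\]
\begin{enumerate}
\item We have
\begin{gather}
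[h_{i,m},e_{j,l}]=\tfrac{[mc_{ij}]}{m}e_{j,l+m},\qquad [h_{i,m},f_{j,l}]=-\tfrac{[mc_{ij}]}{m}f_{j,l-m},\label{eq:hx}\\
[e_i(z),f_j(w)]=\delta_{ij}\,\Delta_1(zw)\,\frac{\psi_i(z)-\varphi_i(w)}{v-v^{-1}}.\label{eq:ef}
\end{gather}
\item The subalgebra $\cN$ generated by the $f_{i,k}$ has the defining relations
\begin{gather}
p\,f_i(z)f_j(w)=q\,f_j(w)f_i(z),\label{eq:ff}\\
\Sym\big(f_{i,k_1}f_{i,k_2}f_{j,l}-[2]f_{i,k_1}f_{j,l}f_{i,k_2}+f_{j,l}f_{i,k_1}f_{i,k_2}\big)=0\quad\text{if }c_{ij}=-1.\notag
\end{gather}
The $e_{i,k}$ satisfy the same relations.
\item The $h_{i,m}$ and $K_i$ $(i\in\II)$ are algebraically independent, and multiplication $\cN\otimes\Q(v)[h_{i,m},K_i^{\pm1}]\to\U$ is injective.
\item The $T_{\omega_j}$ commute, and $T_{\omega_j}$ fixes all $h_{i,m},K_i$, as well as $e_{i,k},f_{i,k}$ for $i\ne j$.
\end{enumerate}
\end{theorem}

(The operators in \cite{Be94} are conjugate to ours by $E_i\mapsto-E_i$, $F_i\mapsto-F_i$, which at most replaces $o$ by $-o$.) Let $g_{ij}(z)=\frac{v^{c_{ij}}-z}{1-v^{c_{ij}}z}$, expanded at $z=0$. Exponentiating \eqref{eq:hx} gives
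\begin{equation}\label{eq:psix}
\psi_i(z)e_j(w)=g_{ij}(z/w)\,e_j(w)\psi_i(z),\qquad f_j(w)\psi_i(z)=g_{ij}(zw)\,\psi_i(z)f_j(w).
\end{equation}

\subsection{Quasi-split affine $\imath$quantum groups}
The universal $\imath$quantum group $\tUi$ \cite{LW22a} is the subalgebra of the Drinfeld double $\langle E_i,F_i,\widetilde K_i^{\pm1},(\widetilde K_i')^{\pm1}\rangle$ generated by $B_i=F_i+E_{\tau i}\widetilde K_i'$ and $\tk_i^{\pm1}$ $(i\in\I)$, where $\tk_i=\widetilde K_i\widetilde K'_{\tau i}$. Set
\[
\K_i=-v^2\tk_i,\ \ \vs_i=-v^{-2}\quad\text{if }\tau i=i;\qquad
\K_i=\tk_i,\ \ \vs_i=-v^{-1}\quad\text{if }\tau i\ne i,
\]
and $\sk_\mu=\prod_i(\vs_i^{-1}\tk_i)^{m_i}$ for $\mu=\sum_im_i\alpha_i\in\Z\I$. We need the following basic facts \cite{Ko14,LW22a}.

The algebra $\tUi$ is $\Z\I$-graded by $\deg B_i=\alpha_i$ and $\deg\sk_\mu=\mu+\tau\mu$. The word \emph{homogeneous} always refers to this grading. We have
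\begin{gather}
\sk_\mu u=v^{(\tau\mu-\mu,\nu)}u\,\sk_\mu\qquad\text{if }\deg u=\nu,\label{eq:ku}\\
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=-\delta_{i,\tau i}\,v^{-1}B_j\K_i\qquad\text{if }c_{ij}=-1.\label{eq:Serre0}
\end{gather}
If $\{F_J\}$ is a basis of $\U^-$ consisting of monomials in the $F_i$, and $B_J$ are the corresponding monomials in the $B_i$, then the elements $B_J\sk_\mu$ form a basis of $\tUi$. Central reduction at the parameters $\vs_i$ gives a homomorphism
\[
\iota\colon\tUi\longrightarrow\U,\qquad B_i\mapsto F_i+\vs_iE_{\tau i}K_i^{-1},\qquad \sk_\mu\mapsto K_{\mu-\tau\mu}.
\]

\begin{lemma}\label{lem:detect}
Let $u\in\tUi$ be homogeneous and nonzero. Then $\iota(u)$ has a nonzero weight component of loop degree $\le0$. In particular $\iota(u)\ne0$.
\end{lemma}

\begin{proof}
Write $u=\sum_JB_Ja_J$, where each $a_J$ is a combination of elements $\sk_\mu$ with a common value of $\mu+\tau\mu$. These $\mu$ have distinct values of $\mu-\tau\mu\in\Z\II$, so $a_J\neq0$ implies $\iota(a_J)\ne0$. Choose $J_0$ of maximal length with $a_{J_0}\ne0$, and let $\nu\in-\N\I$ be the weight of $F_{J_0}$. The component of $\iota(u)$ of weight $\nu$ is $\sum F_J\,\iota(a_J)$, summed over the $F_J$ of weight $\nu$. It is nonzero by the triangular decomposition.
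\end{proof}

\subsection{Relative braid group actions}
The quasi $K$-matrix of the rank one diagram $\{i,\tau i\}$ is a formal sum $\Upsilon_i=\sum_{n\ge0}\Upsilon_{i,n}$, with $\Upsilon_{i,n}\in\U^+$ of weight $n(\alpha_i+\alpha_{\tau i})$ and $\Upsilon_{i,0}=1$. It satisfies $\iota(B_i)\Upsilon_i=\Upsilon_i(F_i+\vs_iK_iE_{\tau i})$. The component of weight $\alpha_{\tau i}$ of this identity gives
\begin{equation}\label{eq:gamma}
\Upsilon_{i,1}=\gamma_iE_iE_{\tau i},\qquad
\gamma_i=\begin{cases}(v-v^{-1})/(1+v^2)&\text{if }\tau i=i,\\-\vs_i(v-v^{-1})&\text{if }\tau i\ne i.\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorems 3.1, 3.7, 3.11]{Z23}; see also \cite{LW22b,WZ23}}]\label{thm:braid}
There are automorphisms $\TT_i=\TT_{\tau i}$ of $\tUi$, for $i\in\I$, which satisfy the same braid relations as the $\br_i$ and have the following properties.
\begin{enumerate}
\item For all $u\in\tUi$ we have, weight by weight,
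\begin{equation}\label{eq:inter}
\iota\big(\TT_i^{-1}(u)\big)\,\Upsilon_i=\Upsilon_i\,T_{\br_i}^{-1}\big(\iota(u)\big).
\end{equation}
\item $\TT_i(\sk_\mu)=\sk_{\br_i\mu}$, and $\TT_i$ sends degree $\nu$ to degree $\br_i\nu$.
\item $\TT_i^{\pm1}(B_j)$ is a polynomial in $B_i,B_{\tau i},B_j,\K_i^{\pm1},\K_{\tau i}^{\pm1}$. If $\tau i=i$, then $\TT_i(B_i)=\K_i^{-1}B_i$, and $\TT_i(B_j)=[B_j,B_i]_v$ for $c_{ij}=-1$.
\end{enumerate}
\end{theorem}

In \cite{WZ23,Z23} the $\TT_i$ are constructed from \eqref{eq:inter}, which is stated there in the Drinfeld double with rescaled Lusztig operators. Central reduction at our parameters $\vs_i$, the distinguished parameters of \cite{WZ23}, turns the rescaled operators into the $T_i$.

For a reduced expression $w=\pi\br_{i_1}\cdots\br_{i_n}$ let $\TT_w=\pi\TT_{i_1}\cdots\TT_{i_n}$, where $\pi$ permutes the generators. Write $\TT_\lambda=\TT_{t_\lambda}$ for dominant $\tau$-invariant $\lambda$. The central element $C=\sk_\delta$ satisfies $\iota(C)=1$, and by (2),
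\begin{equation}\label{eq:C}
C=\K_i^{-1}\TT_{\varpi_i}^{-1}(\K_i)=o(i)o(\tau i)\,\K_i^{-1}\TT_{\varpi_i}^{-1}(\K_i)\qquad(i\in\II).
\end{equation}

\section{Translations and leading terms}
\label{sec:leading}

\subsection{A vanishing criterion}
Let $\Gamma=\N\delta+\sum_{i\in\II}\N\alpha_i$. Let $\hU\supset\U$ be the algebra of formal sums of weight vectors whose weights lie in a translate of $\Gamma$. Denote by $\hU_{\ge h}$ the subspace of sums with all heights at least $h$, so that $\hU_{\ge h}\hU_{\ge h'}\subset\hU_{\ge h+h'}$. For dominant $\lambda$ we have $t_\lambda^{-1}\Gamma\subset\Gamma$, so $T_\lambda^{-1}$ extends to an injective endomorphism of $\hU$ which preserves heights.

\begin{lemma}\label{lem:conj}
Let $\lambda\in P$ be dominant and $\tau$-invariant. There is $\Upsilon_\lambda\in1+\hU_{\ge2}$, with all weights in $\Gamma$, such that
\[
\iota\big(\TT_\lambda^{-1}(u)\big)=\Upsilon_\lambda\,T_\lambda^{-1}\big(\iota(u)\big)\,\Upsilon_\lambda^{-1}\qquad(u\in\tUi).
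\]
Moreover, $\Upsilon_{\varpi_j}\equiv1+\gamma_jE_jE_{\tau j}$ modulo $\hU_{\ge4}$.
\end{lemma}

\begin{proof}
Take a reduced expression $t_\lambda=\pi\br_{i_1}\cdots\br_{i_n}$, and put $\beta_a=\br_{i_n}\cdots\br_{i_{a+1}}(\alpha_{i_a})$. The sets $\{\beta_a,\tau\beta_a\}$ partition the set of positive roots made negative by $t_\lambda$, which is
\begin{equation}\label{eq:inv}
\{\beta+k\delta\mid\beta\in\mathcal R_0^+,\ 0\le k<(\lambda,\beta)\}.
\end{equation}
Let $S_a=T_{\br_{i_n}}^{-1}\cdots T_{\br_{i_{a+1}}}^{-1}$. The weights of $S_a(\Upsilon_{i_a})$ lie in $\N(\beta_a+\tau\beta_a)\subset\Gamma$, so this element belongs to $1+\hU_{\ge2}$. By \eqref{eq:inter}, the elements $u_a=S_a\,\iota(\TT_{i_a}^{-1}\cdots\TT_{i_1}^{-1}\pi^{-1}u)$ satisfy $u_aS_a(\Upsilon_{i_a})=S_a(\Upsilon_{i_a})u_{a-1}$. Since $u_0=T_\lambda^{-1}\iota(u)$ and $u_n=\iota\TT_\lambda^{-1}(u)$, we may take $\Upsilon_\lambda=S_n(\Upsilon_{i_n})\cdots S_1(\Upsilon_{i_1})$.

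For $\lambda=\varpi_j$, the only roots of height $1$ in \eqref{eq:inv} are $\alpha_j$ and $\alpha_{\tau j}$, and these are also the only simple roots in it. As $\beta_n$ is simple, the first factor of $\Upsilon_\lambda$ is $\Upsilon_j$, and the others lie in $1+\hU_{\ge4}$.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $u\in\tUi$ is homogeneous and $\iota(u)\in\hU_{\ge1}$, then $u=0$.
\end{proposition}

\begin{proof}
Let $\lambda=N\sum_{i\in\II}\omega_i$. Then $T_\lambda^{-1}$ raises the loop degree of a weight vector of height $h$ by $Nh$. Since $\iota(u)$ is a finite sum of terms of positive height, all terms of $T_\lambda^{-1}\iota(u)$ have positive loop degree for large $N$. Conjugation by $\Upsilon_\lambda$ preserves this property, so $\iota\TT_\lambda^{-1}(u)$ has it as well. By Lemma~\ref{lem:detect}, $\TT_\lambda^{-1}(u)=0$.
\end{proof}

\subsection{The first two terms of real root vectors}
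The real root vectors of \cite{LWZ24} are
\[
B_{i,k}=o(i)^k\,\TT_{\varpi_i}^{-k}(B_i)\qquad(i\in\II,\ k\in\Z),
\]
of degree $\alpha_i+k\delta$. Put $\bB_i(z)=\sum_kB_{i,k}z^k$. Their expansions become simpler after one conjugation. With $j$ running over representatives of the $\tau$-orbits in $\II$, set
\[
X=\sum_j\gamma_j\sum_{m\ge0}e_{j,m}e_{\tau j,m}\in\hU_{\ge2},\qquad
\rho(u)=(1+X)^{-1}\iota(u)(1+X).
\]
Then $\rho\colon\tUi\to\hU$ is a homomorphism, and Proposition~\ref{prop:vanish} holds with $\rho$ in place of $\iota$. The weights of $X$ are $\tau$-invariant, so $\rho(\sk_\mu)=K_{\mu-\tau\mu}$.

Since $T_{\varpi_j}^{-1}(X)=X-\gamma_jE_jE_{\tau j}$, Lemma~\ref{lem:conj} gives
\begin{equation}\label{eq:equiv}
\begin{gathered}
\rho\big(\TT_{\varpi_j}^{-1}(u)\big)=G_j\,T_{\varpi_j}^{-1}\big(\rho(u)\big)\,G_j^{-1},\\
\text{where}\quad G_j=(1+X)^{-1}\,\Upsilon_{\varpi_j}\,T_{\varpi_j}^{-1}(1+X)\in1+\hU_{\ge4}.
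\end{gathered}
\end{equation}

Let $\kappa_i(z)=\frac{1-z^2}{1-v^{-2}z^2}\in\Q(v)[[z]]$ if $\tau i=i$, and $\kappa_i(z)=1$ otherwise. Define
\[
\chi_i(z)=\vs_i\kappa_i(z)\psi_i(z)=\sum_{m\ge0}\chi_{i,m}z^m,\qquad
y_i(z)=\chi_i(z^{-1})\,e_{\tau i}(z).
\]
The coefficient of $z^k$ in $y_i(z)$ is $y_{i,k}=\sum_{m\ge0}\chi_{i,m}e_{\tau i,k+m}$. Its $m$-th summand has height $1$ and loop degree at least $k+m$, so $y_{i,k}\in\hU$. All products of series below converge in $\hU$ in the same way.

\begin{proposition}\label{prop:two}
We have $\rho(\bB_i(z))\equiv f_i(z)+y_i(z)$ modulo $\hU_{\ge3}$.
\end{proposition}

\begin{proof}
Put $b_{i,k}=f_{i,k}+y_{i,k}$. Then $T_{\varpi_i}^{-1}(b_{i,k})=o(i)b_{i,k+1}$ and $\TT_{\varpi_i}^{-1}(B_{i,k})=o(i)B_{i,k+1}$. Conjugation by $G_i$ preserves the coset $b_{i,k+1}+\hU_{\ge3}$. So by \eqref{eq:equiv}, the congruence $\rho(B_{i,k})\equiv b_{i,k}$ holds for $k$ if and only if it holds for $k+1$, and it is enough to take $k=0$. Modulo $\hU_{\ge3}$,
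\[
\rho(B_i)\equiv F_i+\vs_iE_{\tau i}K_i^{-1}-[X,F_i].
\]
Write $\psi_i(z)=\sum_m\psi_{i,m}z^m$. By \eqref{eq:ef}, $(v-v^{-1})[e_{j,m},F_i]=\delta_{ij}(\psi_{i,m}-\delta_{m,0}K_i^{-1})$ for $m\ge0$. With the values \eqref{eq:gamma}, the contribution of $K_i^{-1}$ to $[X,F_i]$ is exactly $\vs_iE_{\tau i}K_i^{-1}$. Hence
\[
\rho(B_i)-F_i\equiv
\begin{cases}
\vs_i\sum_{m\ge0}\psi_{i,m}e_{\tau i,m}&\text{if }\tau i\ne i,\\[2pt]
-\frac1{1+v^2}\sum_{m\ge0}(\psi_{i,m}e_{i,m}+e_{i,m}\psi_{i,m})&\text{if }\tau i=i.
\end{cases}
\]
The first line is $y_{i,0}$. By \eqref{eq:psix}, the second is the constant term of
\[
-\frac{1+g_{ii}(z^{-2})^{-1}}{1+v^2}\,\psi_i(z^{-1})e_i(z)=-v^{-2}\kappa_i(z^{-1})\psi_i(z^{-1})e_i(z)=y_i(z).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:fix}
If $j\ne i,\tau i$, then $\TT_{\varpi_j}^{-1}(B_{i,k})=B_{i,k}$.
\end{corollary}

\begin{proof}
Both sides have degree $\alpha_i+k\delta$. Since $T_{\varpi_j}^{-1}$ fixes $b_{i,k}$, their images under $\rho$ agree modulo $\hU_{\ge3}$, by \eqref{eq:equiv} and Proposition~\ref{prop:two}. Apply Proposition~\ref{prop:vanish}.
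\end{proof}

\section{A Drinfeld type presentation}
\label{sec:main}

\subsection{Imaginary root vectors}
For $i\in\II$, let $\Theta_{i,0}=\frac1{v-v^{-1}}$ and $\Theta_{i,m}=0$ for $m<0$. If $\tau i\ne i$, put
\begin{equation}\label{eq:Th1}
\Theta_{i,m}=[B_{i,m},B_{\tau i}]\,\K_{\tau i}^{-1}\qquad(m\ge1).
\end{equation}
If $\tau i=i$, put $D_{i,n}=-[B_i,B_{i,n}]_{v^2}-[B_{i,n+1},B_{i,-1}]_{v^2}$ and
\begin{equation}\label{eq:Th2}
\begin{aligned}
\Theta_{i,1}&=v^2[B_{i,-1},B_i]_{v^{-2}}\,C\K_i^{-1},\\
\Theta_{i,n+2}&=D_{i,n}C\K_i^{-1}+(v^{-2}-\delta_{n,0})\,\Theta_{i,n}C\qquad(n\ge0).
\end{aligned}
\end{equation}
These are the elements of \cite[\S4.1]{LWZ24}; for $\Theta_{i,1}$, note that $\TT_{\varpi_i}\TT_i^{-1}(B_i)=o(i)C\K_i^{-1}B_{i,-1}$. Define $H_{i,m}$ by
\begin{equation}\label{eq:exp}
\bTH_i(z):=(v-v^{-1})\sum_{m\ge0}\Theta_{i,m}z^m=\exp\Big((v-v^{-1})\sum_{m\ge1}H_{i,m}z^m\Big).
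\end{equation}
Both $\Theta_{i,m}$ and $H_{i,m}$ have degree $m\delta$.

\subsection{The presentation}
For $c_{ij}=-1$ we use the abbreviations
\begin{align*}
\bS_{i,j}(k_1,k_2|l)&=\Sym\big(B_{i,k_1}B_{i,k_2}B_{j,l}-[2]B_{i,k_1}B_{j,l}B_{i,k_2}+B_{j,l}B_{i,k_1}B_{i,k_2}\big),\\
\bR_{i,j}(k_1,k_2|l)&=-\delta_{i,\tau i}\Sym\Big(\sum_{s\ge0}v^{2s}[2]\,[\Theta_{i,k_2-k_1-2s-1},B_{j,l-1}]_{v^{-2}}\K_iC^{k_1+s+1}\\
&\hspace{6.5em}+\sum_{s\ge1}v^{2s-1}[2]\,[B_{j,l},\Theta_{i,k_2-k_1-2s}]_{v^{-2}}\K_iC^{k_1+s}\\
&\hspace{6.5em}+[B_{j,l},\Theta_{i,k_2-k_1}]_{v^{-2}}\K_iC^{k_1}\Big).
\end{align*}

\begin{definition}\label{def:Dr}
The algebra $\tUiD$ has generators $B_{i,k}$, $H_{i,m}$, $\K_i^{\pm1}$, $C^{\pm1}$ $(i\in\II,\ k\in\Z,\ m\ge1)$ and the following relations, in which $\Theta_{i,m}$ is given by \eqref{eq:exp} and is zero for $m<0$:
\begin{align}
&C\text{ is central},\quad[\K_i,\K_j]=[\K_i,H_{j,m}]=0,\quad\K_iB_{j,l}=v^{c_{\tau i,j}-c_{ij}}B_{j,l}\K_i,\label{R1}\\
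&[H_{i,m},H_{j,n}]=0,\label{R2}\\
&[H_{i,m},B_{j,l}]=\tfrac{[mc_{ij}]}mB_{j,l+m}-\tfrac{[mc_{\tau i,j}]}mB_{j,l-m}C^m,\label{R3}\\
&[B_{i,k},B_{\tau i,l}]=\K_{\tau i}C^l\Theta_{i,k-l}-\K_iC^k\Theta_{\tau i,l-k}\qquad\text{if }\tau i\ne i,\label{R4}\\
&[B_{i,k_1},B_{i,k_2+1}]_{v^{-2}}-v^{-2}[B_{i,k_1+1},B_{i,k_2}]_{v^2}\label{R5}\\
&\qquad=\Sym\big(v^{-2}\Theta_{i,k_2-k_1+1}\K_iC^{k_1}-v^{-4}\Theta_{i,k_2-k_1-1}\K_iC^{k_1+1}\big)\qquad\text{if }\tau i=i,\notag\\
&[B_{i,k},B_{j,l+1}]_{v^{-c_{ij}}}-v^{-c_{ij}}[B_{i,k+1},B_{j,l}]_{v^{c_{ij}}}=0\qquad\text{if }j\ne\tau i,\label{R6}\\
&[B_{i,k},B_{j,l}]=0\qquad\text{if }c_{ij}=0,\ j\ne\tau i,\label{R7}\\
&\bS_{i,j}(k_1,k_2|l)=\bR_{i,j}(k_1,k_2|l)\qquad\text{if }c_{ij}=-1.\label{R8}
\end{align}
\end{definition}

\begin{remark}
In \cite{LWZ24}, relation \eqref{R7} is not listed in the definition, but is asserted immediately afterwards to hold in $\tUiD$ as a consequence of \eqref{R6}. For $c_{ij}=0$, however, \eqref{R6} says only that $[B_{i,k},B_{j,l}]$ depends on $k+l$, and we do not see how to deduce \eqref{R7} from it. We therefore count \eqref{R7} among the defining relations, as is done in \cite{LW21} for split type. This gives the algebra intended in \cite{LWZ24}.
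\end{remark}

Let $\Delta(z)=\sum_{k\in\Z}C^kz^k$. With $p,q$ as in \eqref{eq:pq}, the four relations \eqref{R4}--\eqref{R7} together are equivalent to
\begin{equation}\label{eq:BB}
p\,\bB_i(z)\bB_j(w)-q\,\bB_j(w)\bB_i(z)=\delta_{j,\tau i}\frac{\Delta(zw)}{v-v^{-1}}\Big(q\,\tk_{\tau i}\bTH_i(z)-p\,\tk_i\bTH_{\tau i}(w)\Big).
\end{equation}
To see this, compare coefficients of $z^kw^l$ if $c_{ij}=0$ and of $z^{k+1}w^{l+1}$ if $c_{ij}\ne0$, recalling that $\tk_i=-v^{-2}\K_i$ when $\tau i=i$.

The next proposition is proved in Section~\ref{sec:verify}. Put $\eta_{i,m}=h_{\tau i,m}-h_{i,-m}$ for $m\ge1$.

\begin{proposition}\label{prop:rel}
The root vectors of $\tUi$ satisfy \eqref{R1}--\eqref{R8}. Moreover, there are scalars $a_{i,m}\in\Q(v)$ such that
\begin{equation}\label{eq:Hlead}
\rho(H_{i,m})\equiv\eta_{i,m}+a_{i,m}\pmod{\hU_{\ge2}}.
\end{equation}
\end{proposition}

\begin{theorem}[{\cite{LWZ24}; \cite{LW21} for $\tau=\mathrm{Id}$}]\label{thm:main}
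There is an algebra isomorphism $\Phi\colon\tUiD\to\tUi$ such that
\[
B_{i,k}\mapsto B_{i,k},\quad\Theta_{i,m}\mapsto\Theta_{i,m},\quad\K_i\mapsto\K_i,\quad C\mapsto o(i)o(\tau i)\,\K_i^{-1}\TT_{\varpi_i}^{-1}(\K_i).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rel} and \eqref{eq:C}, the homomorphism $\Phi$ exists.

\emph{Injectivity.} For a word $\xi$ in the letters $(i,k)\in\II\times\Z$, write $f_\xi$ and $B_\xi$ for the corresponding products. Choose a set $\mathcal W$ of words such that $\{f_\xi\}_{\xi\in\mathcal W}$ is a basis of $\cN$. By \eqref{R1}--\eqref{R3}, the generators $H_{i,m},\K_i^{\pm1},C^{\pm1}$ commute with each other and can be moved to the right of the $B$'s without changing the number of $B$'s. The left sides of \eqref{R4}--\eqref{R8} are the defining relations of $\cN$, and the right sides involve fewer $B$'s. By induction on the number of $B$'s, every element of $\tUiD$ can thus be written as
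\[
u=\sum_{\xi\in\mathcal W}\sum_MB_\xi\,M(H)\,a_{\xi,M},
\]
where $M$ runs over commutative monomials and the $a_{\xi,M}$ are Laurent polynomials in the $\K_i$ $(i\in\II)$ and $C$.

Give the generators of $\tUiD$ the degrees of their images. The relations are homogeneous and $\Phi$ is graded, so we may assume that $u\ne0$ and all $a_{\xi,M}$ are homogeneous. By Lemma~\ref{lem:detect}, each nonzero $a_{\xi,M}$ has a nonzero image $\rho\Phi(a_{\xi,M})\in\Q(v)[K_i^{\pm1}]$. Let $n$ be the maximal length of a word occurring in $u$. By Proposition~\ref{prop:two} and \eqref{eq:Hlead}, the part of $\rho\Phi(u)$ of height $-n$ is
\[
\sum_{|\xi|=n}\sum_Mf_\xi\;M(\eta_{i,m}+a_{i,m})\;\rho\Phi(a_{\xi,M}).
\]
The $\eta_{i,m}$ are algebraically independent over $\Q(v)[K_i^{\pm1}]$, so this is nonzero by Theorem~\ref{thm:Beck}(3).

\emph{Surjectivity.} The image $A$ of $\Phi$ is generated by the $B_{i,k}$ and all $\sk_\mu$, so we need only show that $B_0\in A$. By Corollary~\ref{cor:fix}, $A$ is stable under every $\TT_{\varpi_j}^{\pm1}$. Let $A_0\subset A$ be generated by $B_i,\K_i^{\pm1}$ for $i\in\II$. By Theorem~\ref{thm:braid}, $\TT_w(A_0)=A_0$ for every $w\in W_0$ commuting with $\tau$.

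In type $A$, choose $j\in\II$ with $\tau j=j$. As $\omega_j$ is minuscule, $t_{\omega_j}=\pi w$ with $w\in W_0$ and $\pi(0)\ne0$. Hence $B_0\in\pi(A_0)=\TT_{\varpi_j}(A_0)\subset A$.

In types $D$ and $E$, the node $0$ has a unique neighbor $j$, so $\tau j=j$ and $\varpi_j=\theta$. We have $t_\theta=s_0s_\theta$ with lengths adding, and therefore $\TT_0(A_0)=\TT_{\varpi_j}(A_0)\subset A$. In particular $[B_j,B_0]_v=\TT_0(B_j)\in A$. By \eqref{eq:Serre0},
\[
B_0=-v\big[B_j,[B_j,B_0]_v\big]_{v^{-1}}\K_j^{-1}\in A.\qedhere
\]
\end{proof}

\section{Verification of the relations}
\label{sec:verify}

We now prove Proposition~\ref{prop:rel}. Relation \eqref{R1} is immediate from \eqref{eq:ku}. All the relations are homogeneous, so by Proposition~\ref{prop:vanish} each of them holds as soon as its image under $\rho$ holds modulo $\hU_{\ge1}$.

\subsection{Relations \eqref{R4}--\eqref{R7}}
Let $\Lambda$ be the image under $\rho$ of the left side of \eqref{eq:BB}. We compute $\Lambda$ modulo $\hU_{\ge2}$ from Proposition~\ref{prop:two}. Its part of height $-2$ vanishes by \eqref{eq:ff}. By \eqref{eq:psix},
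\[
p\,f_i(z)\chi_j(w^{-1})=q\,\chi_j(w^{-1})f_i(z),\qquad q\,f_j(w)\chi_i(z^{-1})=p\,\chi_i(z^{-1})f_j(w).
\]
Therefore
\begin{align*}
\Lambda&\equiv\big(p\,f_i(z)y_j(w)-q\,y_j(w)f_i(z)\big)+\big(p\,y_i(z)f_j(w)-q\,f_j(w)y_i(z)\big)\\
&=q\,\chi_j(w^{-1})\,[f_i(z),e_{\tau j}(w)]+p\,\chi_i(z^{-1})\,[e_{\tau i}(z),f_j(w)]\\
&=\delta_{j,\tau i}\frac{\Delta_1(zw)}{v-v^{-1}}\Big(q\,\chi_j(z)\big(\varphi_i(z)-\psi_i(w)\big)+p\,\chi_i(w)\big(\psi_j(z)-\varphi_j(w)\big)\Big).
\end{align*}
The two terms containing $\psi_j(z)\psi_i(w)$ cancel, because $q\,\kappa_j(z)=p\,\kappa_i(w)$ when $zw=1$ and $j=\tau i$. Indeed, both sides equal $1$ if $\tau i\ne i$, and both equal $v^2(w-z)$ if $\tau i=i$. Next, $\chi_{\tau i}(z)\varphi_i(z)=\rho(\tk_{\tau i})\,\Xi_i(z)$, where
\[
\Xi_i(z)=\kappa_i(z)\exp\Big((v-v^{-1})\sum_{m\ge1}\eta_{i,m}z^m\Big).
\]
We conclude that
\begin{equation}\label{eq:BBlead}
\Lambda\equiv\delta_{j,\tau i}\frac{\Delta_1(zw)}{v-v^{-1}}\Big(q\,\rho(\tk_{\tau i})\,\Xi_i(z)-p\,\rho(\tk_i)\,\Xi_{\tau i}(w)\Big)\pmod{\hU_{\ge2}}.
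\end{equation}

The definitions \eqref{eq:Th1} and \eqref{eq:Th2} are particular coefficients of \eqref{eq:BB}, solved for $\Theta_{i,m}$: they are \eqref{R4} with $(k,l)=(m,0)$, and \eqref{R5} with $(k_1,k_2)=(-1,m-2)$. By \eqref{eq:BBlead}, the coefficients of $\Xi_i(z)$ obey the same recursions modulo $\hU_{\ge2}$. Induction on $m$ gives
\begin{equation}\label{eq:Thlead}
\rho(\bTH_i(z))\equiv\Xi_i(z)\pmod{\hU_{\ge2}}.
\end{equation}
Now \eqref{eq:BBlead} says that the image of \eqref{eq:BB} holds modulo $\hU_{\ge2}$. Hence \eqref{eq:BB} holds in $\tUi$.

\subsection{Relations \eqref{R2}--\eqref{R3}}
Taking logarithms in \eqref{eq:Thlead} gives \eqref{eq:Hlead}. The $\eta_{i,m}$ commute, and by \eqref{eq:hx},
\[
[\eta_{i,m},f_{j,l}]=\tfrac{[mc_{ij}]}mf_{j,l+m}-\tfrac{[mc_{\tau i,j}]}mf_{j,l-m}.
\]
Since $\rho(B_{j,l})\equiv f_{j,l}$ modulo $\hU_{\ge1}$ and $\rho(C)=1$, the images of \eqref{R2} and \eqref{R3} hold modulo $\hU_{\ge1}$. Hence both relations hold in $\tUi$.

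\subsection{Relation \eqref{R8}}
Fix $i,j$ with $c_{ij}=-1$, and drop them from the notation $\bS,\bR$. We regard all expressions as functions of $(k_1,k_2|l)\in\Z^3$. Let $x_1,x_2,x_3$ be the operators which increase $k_1,k_2,l$ by one, and put $\partial=x_2-v^{-2}x_1$. Set
\[
\vartheta=\delta_{i,\tau i}\,\Theta_{i,k_2-k_1}\K_iC^{k_1},\qquad L=[\vartheta,B_{j,l}]_{v^{-2}},\qquad L'=[B_{j,l},\vartheta]_{v^{-2}}.
\]
In this notation,
\begin{equation}\label{eq:Rop}
\bR=-\Sym\sum_{s\ge0}(v^2x_1x_2^{-1})^s\Big((1+x_1x_2^{-1})L'+[2]x_1x_3^{-1}L\Big).
\end{equation}
Relation \eqref{R5} if $\tau i=i$, and relation \eqref{R6} for the pair $(i,i)$ if $\tau i\ne i$, read
\begin{equation}\label{eq:ii}
v^2\Sym\partial(B_{i,k_1}B_{i,k_2})=\Sym\partial\vartheta.
\end{equation}

Let $M_1=B_{i,k_1}B_{i,k_2}B_{j,l}$, $M_2=B_{i,k_1}B_{j,l}B_{i,k_2}$ and $M_3=B_{j,l}B_{i,k_1}B_{i,k_2}$, so that $\bS=\Sym M$ with $M=M_1-[2]M_2+M_3$. By \eqref{R6}, the expressions
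\[
N_1=(x_3-vx_2)M_1-(vx_3-x_2)M_2,\qquad N_2=(vx_3-x_1)M_3-(x_3-vx_1)M_2
\]
vanish. Collecting the coefficients of $M_1,M_2,M_3$ shows that
\begin{align*}
(x_1+x_2-[2]x_3)M+[2](N_1+v^{-1}N_2)&=-v^2\partial(M_1-v^{-2}M_3),\\
(x_1+x_2-[2]x_1x_2x_3^{-1})M-[2]x_3^{-1}(v^{-1}x_1N_1+x_2N_2)&=-v^2\partial(M_3-v^{-2}M_1).
\end{align*}
Symmetrizing and using \eqref{eq:ii}, we obtain
\begin{align}
(x_1+x_2-[2]x_3)\,\bS&=-\Sym\partial L,\label{eq:Sa}\\
(x_1+x_2-[2]x_1x_2x_3^{-1})\,\bS&=-\Sym\partial L'.\label{eq:Sb}
\end{align}
Apply $[2]x_1x_2x_3^{-1}$ to \eqref{eq:Sa} and $x_1+x_2$ to \eqref{eq:Sb}, and add:
\begin{equation}\label{eq:rec}
\big(x_1^2-(v^2+v^{-2})x_1x_2+x_2^2\big)\,\bS=-\Sym\partial\big((x_1+x_2)L'+[2]x_1x_2x_3^{-1}L\big).
\end{equation}
The operator on the left commutes with $\Sym$ and factors as $\partial\,x_2(1-v^2x_1x_2^{-1})$. So by \eqref{eq:Rop}, $\bR$ satisfies \eqref{eq:rec} as well. By induction on $|k_1-k_2|$, a solution of \eqref{eq:rec} which is symmetric in $k_1,k_2$ is determined by its values for $k_2=k_1$ and $k_2=k_1+1$. It remains to compare these values.

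Apply $\TT_{\varpi_i}^{-k}\TT_{\varpi_j}^{-l}$ to \eqref{eq:Serre0}. By Corollary~\ref{cor:fix} and Theorem~\ref{thm:braid}(2), we get
\[
\bS(k,k|l)=-2\delta_{i,\tau i}\,v^{-1}B_{j,l}\K_iC^k=-2L(k,k|l)=-2L'(k,k|l)=\bR(k,k|l).
\]
Then \eqref{eq:Sb}, evaluated at $(k,k|l)$, gives
\[
\bS(k,k+1|l)=-[2]L(k+1,k+1|l-1)-L'(k,k+1|l)=\bR(k,k+1|l).
\]
Thus $\bS=\bR$. This finishes the proof of Proposition~\ref{prop:rel}, and with it that of Theorem~\ref{thm:main}.\qed

\end{document}
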